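# LATTICE POINTS IN CONVEX BODIES WITHOUT SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put $\beta=d(d-1)/(d+1)$. Hlawka proved that the number of lattice points in $tK$ differs from the volume of $tK$ by $O(t^\beta)$ if $K\subset\mathbb R^d$ has a sufficiently smooth boundary with positive curvature. We prove this for every convex body that slides freely in a ball, without any differentiability. For a fixed body of this kind the error is even $o(t^\beta)$. For an arbitrary convex body we show that only $o(t^\beta)$ extreme points of $tK$ are lattice points, which extends Petrov's planar theorem to all dimensions. None of these estimates can be improved.

## 1. Introduction

Throughout, $d\ge2$, $K\subset\mathbb R^d$ is a convex body with volume $|K|$, and $B$ is the Euclidean unit ball. The lattice point problem asks for the size of

$$\Delta(K)=\sup_{z\in\mathbb R^d}\Big|\,\#\big(K\cap(\mathbb Z^d+z)\big)-|K|\,\Big|$$

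when $K$ is large. The classical exponent is

$$\beta=\frac{d(d-1)}{d+1}=d-2+\frac2{d+1}.$$

Hlawka [Hl] and Herz [He] obtained the error term $O(t^\beta)$ for the dilates $tK$ of a body with positive curvature. The smoothness they require grows with $d$. In the plane, van der Corput [C] needed only a $C^2$ curve whose curvature is bounded from below. We show that a curvature bound is enough in every dimension.

We call $K$ *$R$-convex* if for every unit vector $u$ there is $b(u)\in K$ with $K\subset b(u)-Ru+RB$, that is,

$$|x-b(u)|^2\le 2R\,\langle b(u)-x,u\rangle\qquad(x\in K).\tag1$$

Intersections of balls of radius $R$ have this property. By Blaschke's rolling theorem, so do $C^2$ bodies with all principal curvatures at least $1/R$.

**Theorem 1.** *If $K$ is $R$-convex and $R\ge1$, then $\Delta(K)\le CR^\beta$, where $C$ depends only on $d$.*

**Theorem 2.** *If $K$ is $R$-convex for some $R$, then $\Delta(tK)=o(t^\beta)$ as $t\to\infty$.*

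The cube shows that these two theorems need a curvature hypothesis. The next one needs none.

**Theorem 3.** *For every convex body $K$, the number of extreme points of $tK$ that belong to $\mathbb Z^d+z$ is $o(t^\beta)$, uniformly in $z$. In particular, a fixed strictly convex closed hypersurface contains $o(n^\beta)$ points of $n^{-1}\mathbb Z^d$.*

**Theorem 4.** *(i) There is $c>0$ such that for every large $R$ some $R$-convex body satisfies $\Delta(K)\ge cR^\beta$.*

*(ii) For every sequence $\varepsilon_n\to0$ there is a body $K$ with $C^2$ boundary and positive curvature such that, for infinitely many integers $n$, both $\Delta(nK)$ and $\#(\mathbb Z^d\cap\partial(nK))$ are at least $\varepsilon_nn^\beta$.*

Jarník [J] for $d=2$, and Andrews [An] in general, proved Theorem 3 with $O$ in place of $o$. Vershik asked whether one fixed curve, a *universal Jarník curve*, can attain this order for infinitely many $n$. Petrov [Pe] showed that it cannot. We know of no earlier answer for $d\ge3$, and Theorem 3 gives one.

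The proofs of Hlawka and Herz use the decay $|\xi|^{-(d+1)/2}$ of the Fourier transform of $K$. For $d\ge4$ this already fails for the intersection of two balls. Applying van der Corput's theorem to plane sections cannot give an exponent below $d-4/3$. The results closest to Theorem 1 that we know are those of Lettington [L], who bounds the number of lattice points in a thin shell, and of Brandolini, Hofmann and Iosevich [B-H-I], who reach the exponent $\beta$ for all convex bodies after averaging over rotations. Exponents below $\beta$ are known under stronger smoothness assumptions [Hu, Mü, G]. By Theorem 4 they are impossible for $C^2$ bodies. To our knowledge Theorem 1 is new for $d\ge3$, and Theorem 2 for all $d$. Theorem 4 is included to show sharpness. Such examples go back to Jarník; see also [Pl, B-L].

The method comes from Schütt's paper [Schü], which removes smoothness from the asymptotic formula for random polytopes. He decomposes $K$ by means of the sets

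$$M_x=(K-x)\cap(x-K),$$

introduced by Macbeath [Ma]. He then passes to an integral over the boundary, dominates the integrand with the help of rolling balls, and finds its limit by an affine normalization at the points of generalized second differentiability. We apply this scheme to the lattice point error. The partition of unity in Lemma 6 is Hörmander's construction for slowly varying metrics [Hö, §1.4]. The use of Ratner's theorem in Lemma 10 follows Elkies and McMullen [El-M].

We write $h_K$ for the support function, $M^\circ$ for the polar body, and $\rho(x)$ for the distance from $x\in K$ to $\partial K$. The invariant probability measures on $S^{d-1}$ and $SO(d)$ are $\sigma$ and $dk$. The constants $c,C$ depend only on $d$ unless we say otherwise. By John's theorem, $|M||M^\circ|\ge c$ whenever $0\in\operatorname{int}M$, and $|M||M^\circ|\le C$ if $M=-M$. For the convexity used here see [Schn].

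## 2. Outline Of The Proofs

For an origin-symmetric convex body $M$ put

$$N(M)=\#(M\cap\mathbb Z^d),\qquad e(M)=\sum_{m\in\mathbb Z^d\setminus\{0\}}(1+h_M(m))^{-d-1}.$$

We write the indicator function of $\operatorname{int}K$ as an integral of bumps $\psi_x$ supported in $x+\frac14M_x$. The bumps are smooth however rough $\partial K$ may be. By Poisson summation, $\psi_x$ contributes at most $Ce(M_x)$ to the error.

Next we turn $\int e(M_x)\,dx$ into an integral over the normal directions. The supporting balls (1) then show that the points of depth at least $\lambda R^{-(d-1)/(d+1)}$ contribute at most

$$CR^\beta\lambda^{-1/d}\log(2\lambda).$$

For $\lambda=1$ the remaining boundary layer contains $O(R^\beta)$ lattice points. This gives Theorem 1.

For Theorem 2 we take $\lambda$ large and write the error of the layer as an integral over directions as well. In almost every direction a volume preserving map turns $tK$ into a set close to a paraboloid, possibly a degenerate one. In the nondegenerate directions the normalized lattices equidistribute among all affine lattices, so the limit of the integral is zero. The degenerate directions carry few points.

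The same normalization proves Theorem 3. There the domination comes from a local form of Andrews' theorem and a rolling ball lemma.

## 3. Proof Of Theorem 1

**Lemma 5.** *Origin-symmetric convex bodies $M\subset M'$ satisfy*

*(i) $|M|(1+e(M))\le C|M'|(1+e(M'))$;*

*(ii) $\int(N(kM)-1)\,dk\le C|M|$ and $\int e(kM)\,dk\le C/|M|$.*

*Proof.* (i) A maximal packing shows that $M'$ is covered by at most $5^d|M'|/|M|$ translates of $\frac12M$. Each of them contains at most $N(M)$ lattice points. Hence

$$N(M')/|M'|\le5^dN(M)/|M|.$$

Applied to $M^\circ\subset2^jM^\circ$ and summed over $j$, this shows that $1+e(M)$ and $N(M^\circ)$ are comparable. Now apply it to $(M')^\circ\subset M^\circ$ and use that $|M^\circ|$ is comparable to $1/|M|$.

(ii) For every $r>0$ there are at most $Cr^d$ nonzero lattice points of norm at most $r$. Thus, if $f\ge0$ is nonincreasing along rays from the origin,

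$$\int\sum_{m\ne0}f(km)\,dk\le C\int_{\mathbb R^d}f.$$

Take $f=1_M$ and $f=(1+h_M)^{-d-1}$. ∎

**Lemma 6.** *There are smooth functions $\psi_x\ge0$, $x\in\operatorname{int}K$, supported in $x+\frac14M_x$, such that*

$$\int_{\operatorname{int}K}\psi_x(y)\,dx=1\quad(y\in\operatorname{int}K),\qquad|\widehat{\psi_x}(\xi)|\le C(1+h_{M_x}(\xi))^{-d-1}.$$

*Proof.* If $y-x\in sM_x$ with $0<s<1$, then

$$(1-s)M_x\subset M_y\subset(1+s)M_x.\tag2$$

The first inclusion holds because $y+(1-s)M_x\subset x+M_x\subset K$. For the second, let $v\in M_y$. Then $x\pm v/(1+s)$ is a convex combination of the points $y\pm v$ and $x-(y-x)/s$ of $K$.

Let $|\cdot|_x$ be the norm whose unit ball is the John ellipsoid of $M_x$. Fix a smooth function $\varphi\ge0$ that equals $1$ on $[0,1/64]$ and vanishes on $[1/16,\infty)$. Put

$$\varphi_x(y)=\frac{\varphi(|y-x|_x^2)}{|M_x|},\qquad\Sigma(y)=\int_{\operatorname{int}K}\varphi_x(y)\,dx,\qquad\psi_x=\frac{\varphi_x}{\Sigma}.$$

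By (2), only points $x\in y+\frac13M_y$ contribute to $\Sigma(y)$, and for them $M_x$ is comparable to $M_y$. Moreover $\varphi_x(y)=1/|M_x|$ for $x\in y+cM_y$. Therefore $\Sigma\ge c$, and $|\partial_v^j\Sigma(y)|\le C$ for $v\in2M_y$ and $0\le j\le d+1$. It follows that

$$|\partial_v^j\psi_x|\le C/|M_x|\qquad(v\in M_x,\ 0\le j\le d+1).$$

Choose $v\in M_x$ with $\langle v,\xi\rangle=h_{M_x}(\xi)$ and integrate by parts $d+1$ times in the direction $v$. ∎

This construction also makes sense for closed convex sets with interior points and without lines. It commutes with volume preserving affine maps. It depends continuously on $x$ and on the set, under local convergence of convex sets.

For $a>0$ define

$$F_a(y)=\int_{\{\rho(x)<a\}}\psi_x(y)\,dx\qquad(y\in\operatorname{int}K),$$

and put $F_a=1$ on $\partial K$ and $F_a=0$ outside $K$. Then $0\le F_a\le1$. Since $\rho(x)$ is the inradius of $M_x$, (2) gives $F_a(y)=0$ for $\rho(y)\ge2a$. We have $1_K=F_a+\int_{\{\rho\ge a\}}\psi_x\,dx$, so Poisson summation yields

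$$\Big|\#(K\cap(\mathbb Z^d+z))-|K|\Big|\le\Big|\sum_{y\in\mathbb Z^d+z}F_a(y)-\int F_a\Big|+C\int_{\{\rho\ge a\}}e(M_x)\,dx.\tag3$$

**Lemma 7.** *If $a\le\rho(x)<2a$, then the set $\Omega_x=\{u\in S^{d-1}:h_K(u)-\langle x,u\rangle\le4a\}$ satisfies $\sigma(\Omega_x)\ge ca^d/|M_x|$.*

*Proof.* Put $P=(K-x)^\circ$ and $\rho=\rho(x)$. Since $M_x^\circ\subset P-P$, the Rogers–Shephard inequality gives $|P|\ge c/|M_x|$.

The body $P$ lies in $B/\rho$ and contains a point $\xi_0$ of norm $1/\rho$. Every $\xi\in\frac34\xi_0+\frac14P$ belongs to $P$ and has norm at least $1/(2\rho)$. Hence $\xi/|\xi|\in\Omega_x$. Thus $4^{-d}|P|\le|B|\rho^{-d}\sigma(\Omega_x)$. ∎

**Lemma 8.** *Suppose that $K$ is $R$-convex and $\lambda\ge1$, and put $a_0=R^{-(d-1)/(d+1)}$. Then*

$$\int_{\{\rho\ge\lambda a_0\}}e(M_x)\,dx\le CR^\beta\lambda^{-1/d}\log(2\lambda).$$

*Proof.* It suffices to prove this bound for the shell $S=\{a\le\rho<2a\}$, where $a=\lambda a_0$, and to sum over dyadic shells. We may assume $a\le R$, since otherwise $S$ is empty. Put

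$$V=a(Ra)^{(d-1)/2}=\lambda^{(d+1)/2}\ge1.$$

Let $E_u$ be the centered ellipsoid with semiaxis $a$ along $u$ and semiaxes $\sqrt{Ra}$ in $u^\perp$. Its volume is $V|B|$. By Lemma 7 and Fubini's theorem,

$$\int_Se(M_x)\,dx\le Ca^{-d}\int_{S^{d-1}}I(u)\,d\sigma(u),\qquad I(u)=\int_{\{x\in S:\,u\in\Omega_x\}}|M_x|\,e(M_x)\,dx.\tag4$$

Fix $u$, and let $D=\{y\in K:h_K(u)-\langle y,u\rangle\le8a\}$. By (1), $D\subset b(u)+CE_u$. If $u\in\Omega_x$, then $x+M_x\subset D$. Let $s(x)$ be the largest $s$ with $sE_u\subset M_x$. It is also the largest $s$ with $x+sE_u\subset D$.

Use coordinates in which $E_u$ is the unit ball. Then $D$ is a convex set of diameter at most $C$, and $s(x)$ is the distance from $x$ to $\partial D$. Also, $M_x$ lies in $CB$ and in a slab of width $2s(x)$. Returning to the original coordinates, we get $s(x)\le C$ and, for $0<r\le C$,

$$|\{x:s(x)\le r\}|\le CrV,\qquad|M_x+rE_u|\le CrV\quad\text{if }s(x)\le r.$$

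Put $r_0=V^{-1/d}$. If $r<s(x)\le2r$, then $|M_x|e(M_x)\le CrV\,e(rE_u)$. If $s(x)\le r_0$, then Lemma 5(i) with $M'=M_x+r_0E_u$ gives

$$|M_x|e(M_x)\le Cr_0V(1+e(r_0E_u)).$$

Summing over the numbers $r=2^jr_0\le C$, $j\ge0$, we obtain

$$I(u)\le Cr_0^2V^2+C\sum_rr^2V^2e(rE_u).$$

By Lemma 5(ii), the mean of $e(rE_u)$ over $u$ is at most $C/(r^dV)$. Hence

$$\int I\,d\sigma\le CV\sum_rr^{2-d}\le CV\cdot V^{(d-2)/d}\log(2V).$$

Insert this in (4). Since $a^{-d}V=(R/a)^{(d-1)/2}=R^\beta V^{-(d-1)/(d+1)}$, the result is $CR^\beta V^{-2/(d(d+1))}\log(2V)$, as required. ∎

We need one more consequence of (1). Adding (1) for two unit vectors $u,v$ gives $|b(u)-b(v)|^2\le R\langle b(u)-b(v),u-v\rangle$. Thus

$$|b(u)-b(v)|\le R|u-v|,\qquad0\le\langle b(u)-b(v),u\rangle\le R|u-v|^2.\tag5$$

For $y\in K$ let $n(y)$ be an outer unit normal at a nearest boundary point, chosen measurably. Then $y=b(n(y))-\rho(y)n(y)$.

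*Proof of Theorem 1.* We use (3) with $a=a_0$. By Lemma 8 the last term is at most $CR^\beta$. Since $K$ lies in a ball of radius $R$,

$$\int F_a\le CR^{d-1}a_0=CR^\beta.$$

It remains to count the points $y\in K\cap(\mathbb Z^d+z)$ with $\rho(y)\le2a_0$. Put $\delta=R^{-d/(d+1)}$. The ellipsoid $E_u$ belonging to $a_0$ has semiaxes $R\delta^2$ and $R\delta$, and volume $|B|$. By (5), $y\in b(u)+5E_u$ whenever $|u-n(y)|\le\delta$, and these directions $u$ have measure at least $c\delta^{d-1}$. By Lemma 5(ii) the number of points $y$ is therefore at most

$$C\delta^{1-d}\int N(10E_u)\,d\sigma(u)\le C\delta^{1-d}=CR^\beta.\qquad∎$$

## 4. Proof Of Theorem 2

Until the end of Lemma 11, $K$ is an arbitrary convex body. We let $t\to\infty$ along an arbitrary sequence, with arbitrary shifts $z=z_t$. Write $x=(x',x_d)$ and put

$$\delta=t^{-d/(d+1)},\qquad A_t=\operatorname{diag}\Big(\frac1{t\delta},\dots,\frac1{t\delta},\frac1{t\delta^2}\Big).$$

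Then $\det A_t=1$ and $\delta^{1-d}=t^\beta$. For $k\in SO(d)$ let $u=-k^{-1}e_d$, and let $b(u)$ be a measurably chosen point of $K$ with outer normal $u$. We define

$$\Phi_k(y)=A_tk(y-tb(u)),\qquad K_k=\Phi_k(tK),\qquad\Gamma_k=\Phi_k(\mathbb Z^d+z),\qquad\Lambda_k=A_tk\mathbb Z^d.$$

All four objects depend on $t$.

By Aleksandrov's theorem [A], $h_K$ is twice differentiable in the generalized sense almost everywhere. So for almost every $k$ there is a positive semidefinite matrix $H=H(k)$ of order $d-1$ with the following property. If $p_t\to p$ in $\mathbb R^{d-1}$, and if $y_t\in tK$ has outer normal $k^{-1}(\delta p_t,-1)$, then

$$\Phi_k(y_t)\to\big(Hp,\tfrac12\langle Hp,p\rangle\big).\tag6$$

In particular,

$$\max_{x\in K_k}\big(\langle p,x'\rangle-x_d\big)\to\tfrac12\langle Hp,p\rangle.$$

Let $G$ be the set of those $k$ for which $H$ is invertible. For $k\in G$ it follows that $K_k$ converges locally to the paraboloid

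$$\Pi_H=\{q\ge0\},\qquad q(x)=x_d-\tfrac12\langle H^{-1}x',x'\rangle.$$

If instead $Hw=0$ for a unit vector $w$, we take for $p$ large multiples of $\pm w$. This gives, for every $T$,

$$\sup\{|\langle w,x'\rangle|:x\in K_k\cap TB\}\to0.\tag7$$

Let $X$ be the space of lattices of covolume one and $Y$ the space of their translates. Their invariant probability measures are $m_X$ and $m_Y$. The projection $Y\to X$ is proper. We use four known results.

- **(E)** [Es-M, Sh, M-S] The law of $(k,A_tk\mathbb Z^d)$ converges weakly to $dk\otimes m_X$.
- **(M)** [Mo] Every closed noncompact subgroup of $SL_d(\mathbb R)$ acts ergodically on $(X,m_X)$.
- **(R)** [R] Let $U$ be a connected unipotent subgroup of $SL_d(\mathbb R)\ltimes\mathbb R^d$. Every ergodic $U$-invariant probability measure on $Y$ is the invariant measure on a closed orbit of a closed subgroup containing $U$.
- **(S)** [Si] For integrable $f$, the $m_X$-mean of $\sum_{x\in\Lambda\setminus\{0\}}f(x)$ and the $m_Y$-mean of $\sum_{x\in\Gamma}f(x)$ both equal $\int f$.

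**Lemma 9.** *For each $T\ge1$, the functions $k\mapsto\#(\Lambda_k\cap TB)$ are uniformly integrable as $t$ varies.*

*Proof.* If $\Lambda\in X$ has successive minima $\mu_1\le\dots\le\mu_d$, then $\#(\Lambda\cap rB)$ is comparable to $\prod_i(1+r/\mu_i)$. Moreover $\mu_d\ge c$. Hence, for $0<\eta\le1$,

$$\#(\Lambda\cap TB)\le CT^d\eta^{1-d}\,\#(\Lambda\cap\eta B).$$

Where $\Lambda_k\cap\eta B=\{0\}$, our function is thus at most $CT^d\eta^{1-d}$. By Lemma 5(ii), its integral over the remaining $k$ is at most $CT^d\eta^{1-d}\eta^d=CT^d\eta$. ∎

**Lemma 10.** *Let $\phi(k,\Gamma)$ be bounded, measurable in $k$ and continuous in $\Gamma\in Y$. Then*

$$\int_G\phi(k,\Gamma_k)\,dk\to\int_G\int_Y\phi\,dm_Y\,dk.$$

*Proof.* By (E), the laws of $(k,\Gamma_k)$ are tight. Consider a weak limit, with conditional measures $\nu_k$ on $Y$. The first marginal is always $dk$. So, by Lusin's theorem, the convergence extends to bounded test functions that are measurable in $k$ and continuous in $\Gamma$. The same remark applies to (E). Almost every $\nu_k$ projects to $m_X$. We must show that $\nu_k=m_Y$ for almost all $k\in G$.

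For $p\in\mathbb R^{d-1}$ let $r_p=\exp(\delta J_p)\in SO(d)$, where $J_p(x)=(x_dp,-\langle p,x'\rangle)$. The direction belonging to $r_pk$ is $v=k^{-1}((\delta p,-1)+O(\delta^2))$, and

$$\Phi_{r_pk}=A_tr_pA_t^{-1}\big(\Phi_k-\Phi_k(tb(v))\big).$$

The matrices $A_tr_pA_t^{-1}$ converge to the shear $x\mapsto(x',x_d-\langle p,x'\rangle)$. By (6), for almost every $k$,

$$\Phi_{r_pk}\Phi_k^{-1}\to g_p,\qquad g_p(x)=\big(x'-Hp,\ x_d-\langle p,x'\rangle+\tfrac12\langle Hp,p\rangle\big).$$

The substitution $k\mapsto r_pk$ preserves $dk$, and $r_p$ tends to the identity. Testing against continuous functions with compact support, we find that almost every $\nu_k$ is invariant under $g_p$ for all rational $p$, and hence for all $p$. The maps $g_p$ form a connected unipotent group $U$.

Fix such a $k\in G$. By (M), $m_X$ is ergodic under the linear part of $U$. Hence almost every ergodic component of $\nu_k$ projects to $m_X$. By (R), such a component is the invariant measure on an orbit of a closed group $L\supset U$.

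The image of $L$ in $SL_d(\mathbb R)$ has an orbit of full measure in $X$, so it is all of $SL_d(\mathbb R)$. The group of translations in $L$ is then $SL_d(\mathbb R)$-invariant, so it is $\{0\}$ or $\mathbb R^d$. In the first case $L\cong SL_d(\mathbb R)$, and by complete reducibility its affine action on $\mathbb R^d$ has a fixed point. But $g_p$ has no fixed point for $p\ne0$, since $Hp\ne0$. Thus $L$ is the whole group, and $\nu_k=m_Y$. ∎

**Lemma 11.** *Fix $T\ge1$.*

*(i) Let $0\le f_t(k,x)\le1$ be Borel functions that vanish for $|x|>T$. Suppose that there is $f$ such that, for almost every $(k,x)\in G\times\mathbb R^d$, we have $f_t(k,x_t)\to f(k,x)$ whenever $x_t\to x$. Then*

$$\int_G\Big(\sum_{x\in\Gamma_k}f_t(k,x)-\int f_t(k,x)\,dx\Big)dk\to0.$$

*(ii) The measure of the set of $k\notin G$ with $\#(\Gamma_k\cap K_k\cap TB)\ge2$ tends to $0$.*

*Proof.* (i) For $j\ge1$ put

$$f_j^+(k,x)=\sup_{t\ge j,\ y}\big(f_t(k,y)-j|x-y|\big),\qquad f_j^-(k,x)=\inf_{t\ge j,\ y}\big(f_t(k,y)+j|x-y|\big).$$

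These functions take values in $[0,1]$, are Lipschitz in $x$, and vanish for $|x|>T+1$. They enclose $f_t$ for $t\ge j$, and both converge to $f$ almost everywhere.

The sums $\sum_{x\in\Gamma}f_j^\pm(k,x)$ are continuous in $\Gamma$. At $\Gamma_k$ they are at most $\#(\Lambda_k\cap2(T+1)B)$. By Lemmas 9 and 10 and by (S),

$$\int_G\sum_{x\in\Gamma_k}f_j^\pm(k,x)\,dk\to\int_G\int f_j^\pm(k,x)\,dx\,dk.$$

Now let $j\to\infty$, and note that $\int_G\int f_t\to\int_G\int f$.

(ii) Choose a unit vector $w(k)\in\ker H(k)$ measurably, and fix $\eta>0$. By (7), for almost every $k\notin G$ and all large $t$, two such points differ by a nonzero vector of $\Lambda_k$ in the slab

$$\{x\in2TB:|\langle w(k),x'\rangle|\le\eta\}.$$

Majorize the indicator function of this slab by a function that is continuous in $x$ and has integral at most $CT^{d-1}\eta$. By (E) and (S), the upper limit of the measure in question is at most $CT^{d-1}\eta$. ∎

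*Proof of Theorem 2.* After scaling, $K$ is $1$-convex, so $tK$ is $t$-convex. Fix $\lambda,L\ge1$. Let $\rho$, $n$ and $F=F_a$ refer to the body $tK$, with $a=\lambda t\delta^2$. Define

$$f_t(k,\Phi_k(y))=F(y)\,1_{\{|n(y)-u|\le L\delta\}}.$$

Let $\omega\ge cL^{d-1}t^{-\beta}$ be the measure of a spherical cap of radius $L\delta$. Fubini's theorem gives

$$\omega\Big(\sum_{y\in\mathbb Z^d+z}F(y)-\int F\Big)=\int_{SO(d)}\Big(\sum_{x\in\Gamma_k}f_t(k,x)-\int f_t(k,x)\,dx\Big)dk.\tag8$$

By (5), $f_t(k,\cdot)$ is supported in $K_k\cap TB$, where $T$ depends only on $\lambda$ and $L$.

Let $k\in G$ and $x_t=\Phi_k(y_t)\to x$. If $x\notin\Pi_H$, then $f_t(k,x_t)=0$ for large $t$. Suppose that $x\in\operatorname{int}\Pi_H$. We have $\rho(y_t)=O(t\delta^2)$. So $\Phi_k$ maps the nearest boundary point of $y_t$ to a point of $\partial K_k$ at bounded distance from $x_t$ and at horizontal distance $O(\delta)$. These points converge to the point of $\partial\Pi_H$ below $x$. Since $\Pi_H$ is smooth, the normals converge as well. Consequently

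$$\frac{\rho(y_t)}{t\delta^2}\to q(x),\qquad\frac{|n(y_t)-u|}\delta\to|H^{-1}x'|.$$

By the remark after Lemma 6 and bounded convergence,

$$F(y_t)\to\int_{\{0<q(\xi)<\lambda\}}\psi_\xi(x)\,d\xi,$$

where $\psi_\xi$ now belongs to $\Pi_H$. Thus the hypothesis of Lemma 11(i) holds outside the null set $\partial\Pi_H\cup\{|H^{-1}x'|=L\}$. The contribution of $G$ to (8) tends to $0$.

For almost every $k\notin G$ we have $\int f_t\,dx\to0$ by (7). By Lemmas 11(ii) and 9, the integral of $\sum_{\Gamma_k}f_t$ over the complement of $G$ is at most $1+o(1)$. Hence

$$\limsup\ t^{-\beta}\Big|\sum_{y\in\mathbb Z^d+z}F(y)-\int F\Big|\le CL^{1-d}.$$

The left side does not depend on $L$, so it is $0$. The sequences $t$ and $z_t$ were arbitrary. Therefore (3) and Lemma 8 give

$$\limsup_{t\to\infty}t^{-\beta}\Delta(tK)\le C\lambda^{-1/d}\log(2\lambda).$$

Let $\lambda\to\infty$. ∎

## 5. Proof Of Theorem 3

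The first lemma is the counterpart, for outer balls, of the rolling lemma of Schütt and Werner [Schü-W]. The second is a local form of Andrews' theorem. Its proof uses caps at the vertices, as in [B-L]. For a vertex $y$ of a polytope, $N_y$ denotes the set of outer unit normals at $y$.

**Lemma 12.** *Let $P\subset tB$ be a convex body and $Q>1$. The directions $u$ for which there is $y\in P$ with $P\subset y-Qtu+QtB$ have measure at least $(1-1/Q)^d$.*

*Proof.* For $x\in(Q-1)tB$ let $y(x)$ be a point of $P$ farthest from $x$, and put $w(x)=y(x)-x$. Then $0<|w(x)|\le Qt$, and the direction of $w(x)$ has the required property.

The definition of $y(x)$ gives $\langle y(x_1)-y(x_2),x_1-x_2\rangle\le0$. Hence $|w(x_1)-w(x_2)|\ge|x_1-x_2|$. So the points $w(x)$ form a subset of $QtB$ with outer measure at least $(Q-1)^dt^d|B|$. ∎

**Lemma 13.** *Let $P$ be a polytope with vertices in $\mathbb Z^d+z$ and $rtB\subset P\subset tB$. For every $\varepsilon>0$, at most $C\varepsilon t^\beta$ vertices satisfy $\sigma(N_y)<\varepsilon^dt^{-\beta}$. Here $C$ depends on $d$ and $r$.*

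*Proof.* Let $y$ be a vertex. The convex hull of the other vertices has a facet hyperplane that separates it from $y$. If that hull has dimension $d-1$, we take its affine hull. So there is an affine function $\ell_y$ that equals $1$ at $y$, is nonpositive at the other vertices, and vanishes at $d$ affinely independent vertices.

The set $P\cap\{\ell_y\ge0\}$ is a pyramid with apex $y$ and volume at least $1/d!$. Shrink it towards $y$ until its volume is $v_0=2^{-d}/d!$. We obtain

$$C_y=y+\{x\in\mathcal T:\langle\xi,x\rangle\le1\},$$

where $\mathcal T$ is the tangent cone of $P$ at $y$ and $\xi$ is interior to the dual cone $\mathcal T^*$. An interior point of $C_y$ has $\ell_y>1/2$. So $y$ has weight more than $1/2$ in every representation of this point as a convex combination of the vertices. Hence the sets $C_y$ have disjoint interiors.

Put $s=1/\langle\xi,-y\rangle$. If $s\le s_0<1$, then $C_y$ misses the interior of $(1-s_0)P$. Comparing volumes, at most $ds_0|P|/v_0$ vertices have $s\le s_0$. This bound also holds for $s_0\ge1$.

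Now consider $D=\{\zeta\in\mathcal T^*:\langle\zeta,-sy\rangle\le1\}$. Apply a linear map to $\mathcal T$ and its inverse transpose to $\mathcal T^*$, so that $-sy$ and $\xi$ both become $e_d$. Then $C_y-y$ and $D$ become pyramids of height one over bases $W$ and $-W^\circ$. Thus $v_0|D|\ge c$.

Since $rtB\subset P$, every $\zeta\in D$ satisfies $rt|\zeta|\le\langle\zeta,-y\rangle\le1/s$. Therefore $|D|\le|B|(rts)^{-d}\sigma(N_y)$, and

$$\sigma(N_y)\ge c(rts)^d.$$

So $\sigma(N_y)<\varepsilon^dt^{-\beta}$ forces $s\le C\varepsilon t^{-2d/(d+1)}$. The count above finishes the proof. ∎

*Proof of Theorem 3.* We keep the notation of Section 4 and may assume $2rB\subset K\subset B$. For large $t$ the polytope

$$P=\operatorname{conv}\big(tK\cap(\mathbb Z^d+z)\big)$$

satisfies the hypothesis of Lemma 13. The points we count are vertices of $P$ that lie on $\partial(tK)$.

For almost every $u$ there is a unique vertex $y=y(u)$ with $u\in N_y$. Fix $M\ge1$, and let

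$$\mathcal E=\{k:\ y(u)\in\partial(tK),\ \sigma(N_{y(u)})\le M\delta^{d-1}\}.$$

At most $t^\beta/M$ vertices have $\sigma(N_y)>M\delta^{d-1}$. By Lemma 13, the number of points to be counted is therefore at most

$$t^\beta\Big(C\varepsilon+\frac1M+\varepsilon^{-d}\int_{\mathcal E}dk\Big).$$

It suffices to show that the measure of $\mathcal E$ tends to $0$ for each fixed $M$.

Fix $\eta>0$. From now on, constants may depend on $K$, $M$ and $\eta$. By Lemmas 12 and 5(ii), there are $Q,c_1>0$ such that the following holds outside a set of $k$ of measure $2\eta$:

$$|y-x|^2\le2Qt\langle y-x,u\rangle\quad(x\in P),\qquad\Lambda_k\cap c_1B=\{0\}.\tag9$$

Let $k\in\mathcal E$ satisfy (9). Let $x\ne y$ be a vertex, and put $v=y-x$. Since $|A_tkv|>c_1$, we have $|v|\ge c_1t\delta/2$ or $\langle v,u\rangle\ge c_1t\delta^2/2$. Together with (9), this gives $\langle v,u\rangle\ge c_2\delta|v|$ in all cases. Hence $N_y$ contains the cap of radius $c_2\delta$ about $u$.

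If $N_y$ also contains a point at distance $\theta\le1$ from $u$, then $\sigma(N_y)\ge c\delta^{d-2}\theta$ by convexity. Since $k\in\mathcal E$, there is a constant $L$ such that, for large $t$,

$$N_y\subset\{u':|u'-u|\le L\delta\}.\tag{10}$$

Every outer normal of $tK$ at $y$ belongs to $N_y$. By (10) and (6), there is a constant $T$ such that, after discarding a further set of $k$ of measure $\eta+o(1)$,

$$\Phi_k(y)\in\Gamma_k\cap\partial K_k\cap TB.$$

For $k\in G$, apply Lemma 11(i) to the indicator functions of $\partial K_k\cap TB$, with $f=0$. The measure of the remaining $k\in G$ tends to $0$.

For $k\notin G$, choose a unit vector $u'$ with $|u'-u|=2L\delta$ and a vertex $x$ with $u'\in N_x$. By (10), $x\ne y$. With $v=y-x$ we have $\langle v,u'\rangle\le0$, so (9) gives

$$\frac{|v|^2}{2Qt}\le\langle v,u\rangle\le2L\delta|v|.$$

Hence $|v|\le Ct\delta$ and $\langle v,u\rangle\le Ct\delta^2$. Thus $\Phi_k(x)$ and $\Phi_k(y)$ are two points of $\Gamma_k\cap K_k$ in a fixed ball. By Lemma 11(ii), the measure of these $k$ tends to $0$ as well.

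Altogether, $\mathcal E$ has measure at most $3\eta+o(1)$, and $\eta$ was arbitrary. ∎

## 6. Proof Of Theorem 4

**Lemma 14.** *Let $O\subset S^{d-1}$ be an open cap and $0<\eta<1$. There is $c(O,\eta)>0$ with the following property. For every large $t$ there is a smooth function $\phi$, supported in $O$ and with $\|\phi\|_{C^2}\le C\eta$, such that the surface $\{t(1+\phi(u))u:u\in O\}$ contains at least $c(O,\eta)t^\beta$ points of $\mathbb Z^d$.*

*Proof.* We use Section 4 with $K=B$ and $z=0$, so that $H$ is the identity. The affine lattices that contain a point $x$ with $|x'|<1$ and $|q(x)|<\eta/2$ form a nonempty open subset of $Y$. For such a point, $y=\Phi_k^{-1}(x)$ satisfies

$$|y|^2=t^2\big(1-2\delta^2q(x)+O(\delta^4)\big).$$

So, for large $t$,

$$\big|\,|y|/t-1\big|\le\eta\delta^2,\qquad\big|\,y/|y|-u\big|\le2\delta.$$

By Lemma 10, such a point $y\in\mathbb Z^d$ exists for a set of directions $u$ whose measure is bounded below and which lies in the concentric cap of half the radius of $O$. Among these points choose a maximal family with $\delta$-separated directions. The caps of radius $3\delta$ about its directions cover this set of $u$. Hence the family has at least $c(O,\eta)\delta^{1-d}$ members.

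Fix a smooth function $\chi$ supported in the interior of $\frac12B$ with $\chi(0)=1$. Summing over the family, put

$$\phi(u)=\sum_y\Big(\frac{|y|}t-1\Big)\,\chi\Big(\frac{u-y/|y|}\delta\Big).$$

The terms have disjoint supports, and each has $C^2$ norm at most $C\eta$. ∎

*Proof of Theorem 4.* Suppose that a $C^1$ convex body has $J$ lattice points on its boundary. Choose a vector that is tangent at none of them. A small shift of the lattice by a suitable positive or negative multiple of this vector moves at least $J/2$ points out of the body and none into it. Hence the body satisfies $\Delta\ge J/4$.

If $\|\phi\|_{C^2}$ is small enough, then $1+\phi$ is the radial function of a convex body with principal curvatures at least $1/2$. Lemma 14 with a fixed small $\eta$ and $t=R/2$ now gives (i).

For (ii), take disjoint open caps $O_j$ and numbers $\eta_j>0$ with small sum. Choose integers $n_j\to\infty$ so large that Lemma 14 applies with $t=n_j$ and that $4\varepsilon_{n_j}\le c(O_j,\eta_j)$. Let $\phi_j$ be the resulting functions. The series $1+\sum_j\phi_j$ converges in $C^2$, and it is the radial function of the required body. ∎
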